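\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exit}{Exit}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cone}{^{\triangleleft}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Lk}{\mathscr{L}}
\newcommand{\spaces}{\mathscr{S}}
\newcommand{\infcat}{\mathscr{C}\mathrm{at}_{\infty}}

\begin{document}

\title{Finiteness of exit path $\infty$-categories by attaching cones}
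\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Volpe, conjectured by Porta and Teyssier: a conically stratified space over a finite poset has a compact (respectively finite) exit path $\infty$-category as soon as its strata, and the strata of its local links, have compact (respectively finite) weak homotopy types. The proof is an induction on the number of strata. A layered $\infty$-category is obtained from the complement of a minimal stratum by attaching a family of cones, and the bases of these cones inherit the hypotheses. The argument treats compactness and finiteness together, and uses neither d\'ecollages nor higher homotopy links.
\end{abstract}

\tableofcontents

\section{Introduction}

The homotopy type of a conically stratified space $X\to P$ is recorded by its $\infty$-category of exit paths $\Exit_P(X)$ (see \cite[Appendix A]{HA}). As with an ordinary homotopy type, one can ask whether it is built from finitely many cells, or is at least a retract of something that is.

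\begin{definition}
The \textit{finite} $\infty$-categories are the objects of $\infcat$ generated under pushouts by $\emptyset$, $[0]$ and $[1]$. The \textit{finite} $\infty$-groupoids are the objects of the $\infty$-category of spaces $\spaces$ generated under pushouts by $\emptyset$ and the point.
\end{definition}

In both $\infcat$ and $\spaces$, the \textit{compact} objects are closed under pushouts, and are exactly the retracts of the finite ones (for $\infcat$, see \cite[Tag 068L]{Kerodon}). The purpose of this paper is to give a simpler proof of the following result of Volpe \cite[Theorem 3.5]{Volpe24}, which settled a conjecture made in an early version of \cite{PT}.

\begin{theorem}[Theorem \ref{main}]\label{mainintro}
Let $X\to P$ be a conically stratified space, with $P$ finite. Then $\Exit_P(X)$ is compact (respectively finite) whenever the following $\infty$-groupoids are compact (respectively finite):
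\begin{enumerate}[(i)]
\item $\Sing(X_p)$, for every $p\in P$;
\item $\Sing(Z_q)$, for every $p<q$ and $x\in X_p$, where $U\times C(Z)\hookrightarrow X$ is a conical chart centered at $x$.
\end{enumerate}
\end{theorem}

Like Volpe, we deduce the theorem from a purely categorical criterion. We phrase it in terms of coslices.

\begin{definition}
A \textit{$P$-layered $\infty$-category} is a conservative functor $\C\to P$ to a poset (see \cite{Haine}). We write $\C_Q$ for the preimage of $Q\subseteq P$, and call the $\infty$-groupoids $\C_p$ the \textit{strata} of $\C$. The \textit{link} of an object $x\in\C_p$ is
$$\Lk_x\coloneqq\C_{x/}\times_P P_{>p},$$
the $\infty$-category of arrows $x\to y$ which leave the stratum of $x$.
\end{definition}

The left fibration $\C_{x/}\to\C$ is conservative, so $\Lk_x$ is $P_{>p}$-layered. Its $q$-stratum is the space of arrows from $x$ to objects of $\C_q$. These spaces are the local links of \cite[Definition 2.13]{Volpe24}, and the next statement is the criterion of \cite[Proposition 2.16]{Volpe24}.

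\begin{proposition}[Proposition \ref{criterion}]
Let $\C$ be a $P$-layered $\infty$-category, with $P$ finite. If $\C$ and all of its links have compact (respectively finite) strata, then $\C$ is compact (respectively finite).
\end{proposition}

The proof in \cite{Volpe24} replaces $\C$ by a presheaf on the subdivision of $P$, through the equivalence with d\'ecollages of \cite{Haine}. It shows that the homotopy links of all chains in $P$ are compact or finite, and then passes from the values of the presheaf to the presheaf itself, using \cite{Aoki} in the compact case and \cite{Nine} in the finite case. Results of \cite{HPT} are used to return to $\infcat$. On the topological side, it computes the exit path $\infty$-category of a cone and appeals to \cite[Proposition A.7.9]{HA}.

We need none of these steps. Our observation is that the link $\Lk_x$, kept whole rather than cut into its strata, satisfies the hypotheses of the criterion over a smaller poset, because \textit{a link in a link of $\C$ is again a link of $\C$}. A single pushout square then yields the criterion by induction. Coslices also shorten the topology: each stratum of a link in $\Exit_P(X)$ is isomorphic to the singular complex of a path space, which we compare with $Z_q$ by hand. Besides basic facts on coslices and colimits, we use only that $\Exit_P(X)$ is an $\infty$-category, which is needed to state the theorem, and that the Rezk nerve is fully faithful, which also underlies the theory of d\'ecollages.

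Several of the ingredients have precedents. The pushout square is a categorical form of the mapping cylinder decomposition around a closed stratum. For conically smooth spaces, such decompositions of $\Exit_P(X)$ are obtained geometrically in \cite[Proposition 3.3.8]{AFR} and \cite{CL}, and they are used to prove finiteness by induction on depth in \cite[Proposition 2.19]{Volpe25}. Tetik \cite{Tetik} builds exit path $\infty$-categories from spans of strata and links. The square is also a variant of the description of a category over $[1]$ as the collage of a profunctor (see \cite{AF} for $\infty$-categories), so we claim no novelty for it in itself. The path spaces of Section \ref{sectop} are based versions of Quinn's homotopy links \cite{Quinn}. Shrinking paths into a chart is a standard device, and the homotopy that we use inside the chart is adapted from the proof of \cite[Lemma 3.2]{Volpe24}. We do not revisit the further results of \cite{Volpe24} on $C^0$ and conically smooth stratifications.

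\section{The criterion for layered $\infty$-categories}

In this section we prove the categorical criterion. Throughout, $\infty$-categories are quasicategories, and $\A\cone=[0]\star\A$ is the result of adjoining an initial object to $\A$.

\subsection{Preliminaries}

We first record two elementary closure properties.

\begin{lemma}\label{closure}
\leavevmode
\begin{enumerate}[(1)]
\item If $\A$ is a compact (finite) $\infty$-category, then so is $\A\cone$.
\item If $B$ is a compact (finite) $\infty$-groupoid and $F:B\to\infcat$ has compact (finite) values, then $\colim F$ is compact (finite).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a natural equivalence $\A\cone\simeq[0]\amalg_{\A\times\{0\}}(\A\times[1])$ (see \cite[Proposition 4.2.1.2]{HTT}), so the functor $(-)\cone$ preserves pushouts. It sends $\emptyset$, $[0]$, $[1]$ to $[0]$, $[1]$ and $[2]\simeq[1]\amalg_{[0]}[1]$. Hence it preserves finite $\infty$-categories, and therefore also their retracts.

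(2) Consider the class of $\infty$-groupoids $B$ for which the conclusion holds for all such $F$. It contains $\emptyset$ and the point. It is closed under pushouts, since a colimit indexed by $B_1\amalg_{B_0}B_2$ is the pushout of the colimits indexed by the $B_i$ (see \cite[Proposition 4.4.2.2]{HTT}). In the compact case it is also closed under retracts: if $r:B'\to B$ has a section, then $\colim F$ is a retract of $\colim(F\circ r)$.
\end{proof}

To recognize a pushout in $\infcat$, we use the following foundational fact from \cite{Rezk,JT}. A short direct proof is given in \cite{HS}.

\begin{theorem}\label{nerve}
The Rezk nerve $N:\infcat\to\Fun(\Delta\op,\spaces)$, given by $N_n\A=\Hom_{\infcat}([n],\A)$, is fully faithful and has a left adjoint.
\end{theorem}

\subsection{Attaching a minimal stratum}

Fix a $P$-layered $\infty$-category $\C$. We show that its coslices are cones, and that attaching these cones adds a minimal stratum to its complement.

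\begin{lemma}\label{coslice}
For every $x\in\C_p$, there is an equivalence $\Lk_x\cone\simeq\C_{x/}$.
\end{lemma}

\begin{proof}
As $\mathrm{id}_x$ is initial in $\C_{x/}$, the inclusion of the full subcategory $\Lk_x$ extends to a functor $\Lk_x\cone\to\C_{x/}$ taking the cone point to $\mathrm{id}_x$. It is fully faithful, because the cone point and $\mathrm{id}_x$ are both initial and neither receives an arrow from $\Lk_x$. An object of $\C_{x/}$ outside $\Lk_x$ is an arrow of the $\infty$-groupoid $\C_p$, hence is isomorphic to $\mathrm{id}_x$. So the functor is also essentially surjective.
\end{proof}

Now let $p\in P$ be minimal, so that $Q=P\setminus\{p\}$ is upward closed. The left fibration $\C_{x/}\to\C$ is classified by $\Hom_\C(x,-)$, and is therefore functorial in $x\in\C_p\op$. The same goes for its restriction over $\C_Q$, which is $\Lk_x\to\C_Q$.

\begin{lemma}\label{attach}
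The resulting square is a pushout in $\infcat$:
$$
\begin{tikzcd}
\displaystyle\colim_{x\in\C_p\op}\Lk_x\arrow[r]\arrow[d] & \C_Q\arrow[d]\\
\displaystyle\colim_{x\in\C_p\op}\C_{x/}\arrow[r] & \C.
\end{tikzcd}
$$
\end{lemma}

\begin{proof}
By Theorem \ref{nerve}, the left adjoint of $N$ preserves colimits and takes $N\A$ back to $\A$. It is thus enough to show that, for each $n$, the square of spaces
$$
\begin{tikzcd}
\colim_x N_n(\Lk_x)\arrow[r]\arrow[d] & N_n(\C_Q)\arrow[d]\\
\colim_x N_n(\C_{x/})\arrow[r] & N_n(\C)
\end{tikzcd}
$$
is a pushout. Colimits of spaces are stable under base change, so we can check this on the fiber over each point $\sigma=(c_0\to\dots\to c_n)$ of $N_n(\C)$.

Since $\C_{x/}\to\C$ is a left fibration, a lift of $\sigma$ amounts to a lift of $c_0$. The fiber of the lower left corner is therefore
$$A=\colim_{x\in\C_p\op}\Hom_\C(x,c_0).$$
The top row is the restriction of the bottom row to those components of $N_n(\C)$ on which $c_0\in\C_Q$. Hence the square of fibers is
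$$
\begin{tikzcd}
A\arrow[r]\arrow[d,equal] & \ast\arrow[d,equal]\\
A\arrow[r] & \ast
\end{tikzcd}
\quad\text{if }c_0\in\C_Q,
\qquad\qquad
\begin{tikzcd}
\emptyset\arrow[r,equal]\arrow[d] & \emptyset\arrow[d]\\
A\arrow[r] & \ast
\end{tikzcd}
\quad\text{if }c_0\in\C_p.
$$
The first square is a pushout. So is the second, since there $A$ is the colimit of a representable presheaf on $\C_p$, and is thus contractible.
\end{proof}

\begin{proposition}\label{criterion}
Let $\C$ be a $P$-layered $\infty$-category, with $P$ finite. If $\C$ and all of its links have compact (finite) strata, then $\C$ is compact (finite).
\end{proposition}

\begin{proof}
We use induction on the number of elements of $P$. If $P$ is empty, so is $\C$. Otherwise, choose a minimal $p\in P$ and put $Q=P\setminus\{p\}$.

The strata and links of $\C_Q$ are strata and links of $\C$, so $\C_Q$ is compact (finite) by induction.

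For $x\in\C_p$, regard $\Lk_x$ as a $Q$-layered $\infty$-category. Its strata are compact (finite) by assumption. For an object $f:x\to y$ of $\Lk_x$, the projection
$$(\Lk_x)_{f/}=\C_{f/}\longrightarrow\C_{y/}$$
is a trivial fibration over $P$, because $\{1\}\subset\Delta^1$ is right anodyne (see \cite[Proposition 2.1.2.5]{HTT}). Thus the link of $f$ in $\Lk_x$ is equivalent over $P$ to the link of $y$ in $\C$, and has compact (finite) strata. By induction, $\Lk_x$ is compact (finite). So is $\C_{x/}\simeq\Lk_x\cone$, by Lemmas \ref{coslice} and \ref{closure}(1).

Now apply Lemma \ref{closure}(2) with $B=\C_p\op\simeq\C_p$. It shows that Lemma \ref{attach} presents $\C$ as a pushout of compact (finite) $\infty$-categories.
\end{proof}

\section{Application to conically stratified spaces}\label{sectop}

It remains to identify the strata of the links of $\Exit_P(X)$. We recall the relevant definitions from \cite[Sections A.5 and A.6]{HA}.

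The cone on a space $Z$ is the set $C(Z)=\{\ast\}\sqcup(Z\times\mathbb{R}_{>0})$. It contains $Z\times\mathbb{R}_{>0}$ as an open subspace, and the sets $\{\ast\}\sqcup(Z\times(0,\varepsilon))$ form a neighbourhood basis of $\ast$. We write $[z,r]$ for its points and call $r$ the radius, giving $\ast$ radius $0$. Thus a map to $C(Z)$ is continuous exactly when its radius is continuous and its $Z$-coordinate is continuous where the radius is positive.

A stratified space $X\to P$ is \textit{conically stratified} if every $x\in X_p$ has a \textit{conical chart}. This is an open neighbourhood of $x$ isomorphic over $P$ to $U\times C(Z)$, where $U$ is a space, $Z$ is stratified over $P_{>p}$, and $\ast$ lies over $p$. In particular $x=(u,\ast)$ for some $u\in U$.

An $n$-simplex of $\Exit_P(X)$ is a map $\sigma:|\Delta^n|\to X$ for which there are $p_0\leq\dots\leq p_n$ with $\sigma(t_0,\dots,t_i,0,\dots,0)\in X_{p_i}$ whenever $t_i>0$. For conically stratified $X$, this simplicial set is an $\infty$-category by \cite[Theorem A.6.4]{HA}. Its fiber over $p$ is the Kan complex $\Sing(X_p)$, so it is $P$-layered.

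\subsection{Links as path spaces}

\begin{proposition}\label{paths}
Let $X\to P$ be conically stratified, let $V=U\times C(Z)$ be a conical chart centered at $x\in X_p$, and let $\Lk_x$ be the link of $x$ in $\Exit_P(X)$. Then $(\Lk_x)_q\simeq\Sing(Z_q)$ for all $q>p$.
\end{proposition}

\begin{proof}
Let $H$ be the space of paths $\gamma:[0,1]\to X$ with $\gamma(0)=x$ and $\gamma((0,1])\subseteq X_q$, with the compact-open topology. An $n$-simplex of $(\Lk_x)_q$ is a map $|\Delta^{n+1}|\to X$ taking the initial vertex to $x$ and all other points into $X_q$. The map $(v,t)\mapsto(1-t,tv)$ exhibits $|\Delta^{n+1}|$ as $|\Delta^n|\times[0,1]$ with $|\Delta^n|\times\{0\}$ collapsed to the initial vertex, naturally in $[n]$. Hence
$$(\Lk_x)_q\cong\Sing(H).$$

Let $H_V\subseteq H$ consist of the paths contained in $V$. Given a map of pairs $(D^k,\partial D^k)\to(H,H_V)$ with $k\geq0$, compactness of $D^k$ provides $\varepsilon\in(0,1]$ such that all paths in its image send $[0,\varepsilon]$ into $V$. Replacing $\gamma(t)$ by $\gamma(\lambda t)$, with $\lambda$ going from $1$ to $\varepsilon$, deforms it through maps of pairs to a map into $H_V$. So $H_V\hookrightarrow H$ is a weak homotopy equivalence.

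Finally, write $x=(u,\ast)$, and write $\gamma\in H_V$ as $\gamma(t)=(a(t),[z(t),r(t)])$, where $z(t)\in Z_q$ is defined for $t>0$. Consider the maps
$$e:H_V\to Z_q,\quad e(\gamma)=z(1),\qquad\qquad c:Z_q\to H_V,\quad c(w)(t)=(u,[w,t]).$$
Then $ec=\mathrm{id}$, and a homotopy from $ce$ to the identity of $H_V$ is given by
$$h_s(\gamma)(t)=\bigl(a(st),\,[\,z(1-s+st),\ (1-s)t+s\,r(t)\,]\bigr),\qquad s\in[0,1].$$
This is continuous in $(s,\gamma,t)$. Indeed, the $U$-coordinate and the radius are continuous, the radius vanishes exactly at $t=0$, and the $Z$-coordinate is continuous for $t>0$ because $1-s+st\in[t,1]$. Thus $H_V\simeq Z_q$.
\end{proof}

\subsection{Proof of the theorem}

\begin{theorem}\label{main}
Let $X\to P$ be a conically stratified space, with $P$ finite. Then $\Exit_P(X)$ is compact (respectively finite) whenever the following $\infty$-groupoids are compact (respectively finite):
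\begin{enumerate}[(i)]
\item $\Sing(X_p)$, for every $p\in P$;
\item $\Sing(Z_q)$, for every $p<q$ and $x\in X_p$, where $U\times C(Z)\hookrightarrow X$ is a conical chart centered at $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\infty$-groupoids in (i) are the strata of $\Exit_P(X)$. By Proposition \ref{paths}, those in (ii) are equivalent to the strata of its links. Hence Proposition \ref{criterion} applies.
\end{proof}

\begin{remark}
By Proposition \ref{paths}, the weak homotopy type of $Z_q$ depends only on $x$ and $q$. It therefore makes no difference whether (ii) is required for one chart at each point or for all of them. No separation, compactness or local contractibility assumption on $X$, $U$ or $Z$ has been used, and $Z$ need not itself be conically stratified.
\end{remark}

\begin{thebibliography}{CDH+23}

\bibitem[AF20]{AF} D.~Ayala and J.~Francis. Fibrations of $\infty$-categories. \textit{Higher Structures} 4, 2020.

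\bibitem[AFR19]{AFR} D.~Ayala, J.~Francis and N.~Rozenblyum. A stratified homotopy hypothesis. \textit{J. Eur. Math. Soc.} 21, 2019. arXiv:1502.01713.

\bibitem[Aok23]{Aoki} K.~Aoki. Tensor triangular geometry of filtered objects and sheaves. \textit{Math. Z.} 303, 2023.

\bibitem[CDH+23]{Nine} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle. Hermitian K-theory for stable $\infty$-categories I: Foundations. \textit{Selecta Math.} 29, 2023.

\bibitem[CL26]{CL} M.~Christ and E.~Lampetti. Lagrangian structures on the derived moduli of constructible sheaves. arXiv:2603.04983, 2026.

\bibitem[Hai18]{Haine} P.~J.~Haine. On the homotopy theory of stratified spaces. arXiv:1811.01119, 2018.

\bibitem[HPT24]{HPT} P.~J.~Haine, M.~Porta and J.-B.~Teyssier. Exodromy beyond conicality. arXiv:2401.12825, 2024.

\bibitem[HS23]{HS} F.~Hebestreit and J.~Steinebrunner. A short proof that Rezk's nerve is fully faithful. arXiv:2312.09889, 2023.

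\bibitem[JT07]{JT} A.~Joyal and M.~Tierney. Quasi-categories vs Segal spaces. \textit{Contemp. Math.} 431, 2007.

\bibitem[Ker]{Kerodon} J.~Lurie. \textit{Kerodon}. \url{https://kerodon.net}.

\bibitem[Lur09]{HTT} J.~Lurie. \textit{Higher Topos Theory}. Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie. \textit{Higher Algebra}. 2017.

\bibitem[PT22]{PT} M.~Porta and J.-B.~Teyssier. Topological exodromy with coefficients. arXiv:2211.05004, 2022.

\bibitem[Qui88]{Quinn} F.~Quinn. Homotopically stratified sets. \textit{J. Amer. Math. Soc.} 1, 1988.

\bibitem[Rez01]{Rezk} C.~Rezk. A model for the homotopy theory of homotopy theory. \textit{Trans. Amer. Math. Soc.} 353, 2001.

\bibitem[Tet23]{Tetik} \"O.~Tetik. Linked spaces and exit paths. arXiv:2301.02063, 2023.

\bibitem[Vol24]{Volpe24} M.~Volpe. Finiteness and finite domination in stratified homotopy theory. arXiv:2412.04745, 2024.

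\bibitem[Vol25]{Volpe25} M.~Volpe. Verdier duality on conically smooth stratified spaces. \textit{Algebr. Geom. Topol.} 25(2):919--950, 2025. arXiv:2206.02728.

\end{thebibliography}
\end{document}
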